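\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\title{Homogenization of Hamilton--Jacobi Equations with\\ $u/\epsilon$-Dependence and Strong Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove periodic homogenization for $u_t+H(x/\e,u/\e,Du)=\nu_\e\Delta u$, and for its quasilinear analogues, in every dimension and for viscosities $\nu_\e\gg\e$, including constant viscosity. The effective Hamiltonian is explicit and is typically discontinuous at every rational slope, so viscosity solutions of the effective equation are not unique. We show that comparison with planes selects exactly one of them, and that this one is the limit. We need only that the mean of $H$ does not change sign, or that the initial gradient is periodic. This identifies the limit in the strong diffusion problem of Cesaroni, Dirr and Novaga in all dimensions. The same method homogenizes mean curvature flow with an arbitrary Lipschitz periodic forcing in the corresponding regime.
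\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

Let $N\ge1$ and let $u_0:\R^N\to\R$ be uniformly continuous. We consider
\begin{equation}\label{HJ}
\begin{cases}
u^\e_t+H\Big(\dfrac x\e,\dfrac{u^\e}\e,Du^\e\Big)=\nu_\e\tr\big(A(Du^\e)D^2u^\e\big)&\text{in }\R^N\times(0,\infty),\\[2mm]
u^\e(\cdot,0)=u_0&\text{on }\R^N,
\end{cases}
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(A1)] $H(y,s,p)$ is continuous, $\Z^{N+1}$-periodic in $(y,s)$, and Lipschitz in $s$, uniformly in $y$ and for bounded $p$.
\item[(A2)] $A(p)$ is a symmetric positive definite matrix, continuous in $p$.
\item[(A3)] $\nu_\e>0$, $\nu_\e\to\nu\in[0,\infty)$ and $\e/\nu_\e\to0$ as $\e\to0$.
\end{itemize}
The model case is $A=I$ and $\nu_\e=\e^\alpha$ with $0\le\alpha<1$. By a solution of \eqref{HJ} we mean a continuous viscosity solution such that $u^\e-u_0$ is bounded on each strip $\R^N\times[0,T]$. It exists and is unique if, for instance, $A=I$ and $H$ is Lipschitz. Our results apply to any family of solutions.

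First-order equations with $u/\e$-dependence were homogenized by Imbert and Monneau \cite{IM} and by Barles \cite{B}. Rates are given in \cite{AP,MNT}. For $\nu_\e=\e$, Jin \cite{J} treats small $y$-dependent perturbations of a class of positive Hamiltonians $H(s,p)$. In these works the effective Hamiltonian is continuous, and the classical comparison principle identifies the limit. The same holds for strong viscosity when $H$ does not depend on $u/\e$; see \cite{LWZ} for recent rates.

Combining strong viscosity with $u/\e$-dependence leads to a different problem. Cesaroni, Dirr and Novaga \cite{CDN0,CDN} studied
\begin{equation}\label{heat}
u^\e_t=\e^\alpha\Delta u^\e+g(u^\e/\e)
\end{equation}
with $g$ periodic and of one sign. For $\alpha<1$, tilted planes move in the limit with the arithmetic mean of $g$, and horizontal planes move with its harmonic mean. The effective equation is therefore discontinuous at $Du=0$. It does not determine the limit: $u=at$ is a viscosity solution for every $a$ between the two means. For $0<\alpha<1$, the limit is characterized in \cite{CDN} when $N=1$, and for special classes of data when $N\ge2$. To our knowledge, convergence for general data has remained open for $N\ge2$, and also for $\alpha=0$.

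If $H$ depends on $y$ as well, such a discontinuity can occur at every rational slope. This was observed for planar curves moving by curvature plus an oscillating force by Cesaroni, Novaga and Valdinoci \cite{CNV}. The main task is thus to find a selection principle, and to prove uniqueness, for a Hamiltonian with a dense set of jumps.

\subsection{Main results}

For a Lipschitz periodic function $g:\R\to\R$, let $\bar g$ be its arithmetic mean. Let $\hat g$ be its harmonic mean if $g$ has no zero, and put $\hat g=0$ otherwise. Thus $\hat g$ is the average speed of the solutions of $\dot h=g(h)$, and it lies between $0$ and $\bar g$. Put $f=-H$ and define
\begin{equation}\label{gp}
g_p(h):=\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}f(y,p\cdot y+h,p)\,dy,\qquad
m(p):=\int_{\mathbb T^{N+1}}f(y,s,p)\,dy\,ds .
\end{equation}
The effective speed and the effective Hamiltonian are
\[
c(p):=\hat g_p,\qquad \overline H(p):=-c(p).
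\]
The function $m$ is continuous, and $c=m$ outside $\mathbb Q^N$. The upper and lower semicontinuous envelopes of $c$ are $c^+=\max\{c,m\}$ and $c^-=\min\{c,m\}$; see Section 2.2. The effective problem is
\begin{equation}\label{eff}
u_t+\overline H(Du)=\nu\tr\big(A(Du)D^2u\big)\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}

\begin{definition}\label{def}
An upper semicontinuous function $u$ is a \emph{subsolution of the effective equation} if
\[
\phi_t\le\nu\tr\big(A(D\phi)D^2\phi\big)+c^+(D\phi)
\]
at each point where a smooth $\phi$ touches $u$ from above. It is a subsolution of \eqref{eff} if, in addition, $u(\cdot,0)\le u_0$ and $u-u_0$ is bounded above on strips.

A subsolution is \emph{admissible} if it has the following property. Let $\Omega\subset\R^N$ be open, possibly unbounded, and let $\ell=p\cdot x+at+k$ with $a>c(p)$. If $u-\ell$ is bounded above on $\Omega\times[t_1,t_2)$ and $u\le\ell$ on the parabolic boundary of this set, then $u\le\ell$ in $\Omega\times[t_1,t_2)$.

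Supersolutions and admissible supersolutions are defined symmetrically, with $c^-$ and $a<c(p)$. An (admissible) solution is both an (admissible) subsolution and an (admissible) supersolution.
\end{definition}

\begin{theorem}[Homogenization]\label{T1}
Assume \textup{(A1)--(A3)} and let $u^\e$ solve \eqref{HJ}. Assume one of the following:
\begin{itemize}
\item[\textup{(S)}] $m\ge0$ on $\R^N$, or $m\le0$ on $\R^N$;
\item[\textup{(P)}] $u_0(x)-p_0\cdot x$ is periodic with respect to a lattice of full rank, for some $p_0\in\R^N$.
\end{itemize}
Then \eqref{eff} has exactly one admissible solution $u$, and $u^\e\to u$ locally uniformly on $\R^N\times[0,\infty)$. If $m\ge0$, then $u$ is the smallest supersolution of \eqref{eff}. If $m\le0$, it is the largest subsolution.
\end{theorem}

No smallness, convexity or coercivity is required, and $H$ itself may change sign. Condition (S) holds automatically if $H$ does not depend on $p$. It also holds for every positive $H$.

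The second result concerns hypersurfaces in $\R^{N+1}$ moving by mean curvature and a periodic force. In level set form, the equation is
\begin{equation}\label{MCF}
U^\e_t=\nu_\e\tr\Big[\Big(I-\frac{DU^\e\otimes DU^\e}{|DU^\e|^2}\Big)D^2U^\e\Big]+F\Big(\frac z\e\Big)|DU^\e|,\qquad U^\e(\cdot,0)=U_0 .
\end{equation}
For a unit vector $n$, let $F_n(h)$ be the average of $F$ over the hyperplane $\{z\cdot n=h\}$, and put $\mathbf c(n)=\hat F_n$.

\begin{theorem}[Forced mean curvature flow]\label{T2}
Assume \textup{(A3)}. Let $F$ be any Lipschitz $\Z^{N+1}$-periodic function, and let $U_0\in BUC(\R^{N+1})$. Then the bounded viscosity solutions of \eqref{MCF} converge locally uniformly to a viscosity solution of
\begin{equation}\label{effMCF}
U_t=\nu\tr\Big[\Big(I-\frac{DU\otimes DU}{|DU|^2}\Big)D^2U\Big]+\mathbf c\Big(\frac{DU}{|DU|}\Big)|DU|,\qquad U(\cdot,0)=U_0,
\end{equation}
understood through semicontinuous envelopes. The limit is the smallest bounded solution if $\int F\ge0$, and the largest one if $\int F\le0$.
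\end{theorem}

For comparison, when $\nu_\e=\e$, homogenization of \eqref{MCF} holds under a coercivity condition \cite{LS}, and can fail in $\R^3$ even for positive $F$ \cite{CM}.

When $\nu=0$, the limit can be computed in two basic cases.

\begin{theorem}[Formulas for the limit]\label{T3}
In Theorem \ref{T1}, let $\nu=0$ and $m\ge0$.
\begin{itemize}
\item[\textup{(a)}] If $H=-g(s)$, then
\[
u(x,t)=\sup_\Gamma\ \min\Big\{\min_{\Gamma}u_0+\bar g\,t,\ \ u_0(\Gamma(1))+\hat g\,t\Big\},
\]
where $\Gamma$ ranges over the continuous paths $[0,1]\to\R^N$ with $\Gamma(0)=x$.
\item[\textup{(b)}] Let $u_0$ be concave and Lipschitz, and put $u_0^\sharp(p)=\sup_x(u_0(x)-p\cdot x)$. Then
\[
u(x,t)=\min_p\big\{p\cdot x+u_0^\sharp(p)+t\,c(p)\big\}.
\]
If $t>0$, $p$ is interior to $\{u_0^\sharp<\infty\}$, and $c(p)<m(p)$, then $Du(\cdot,t)$ takes no value in a punctured neighborhood of $p$.
\end{itemize}
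\end{theorem}

Part (a) gives the limit of \eqref{heat} for $0<\alpha<1$ in every dimension. We do not treat the case in which both (S) and (P) fail, and we do not obtain rates.

The local part of the proof uses Evans' perturbed test functions \cite{E}, with the phase shift of \cite{IM,J}. The uniqueness proof uses a translation parameter in the doubling of variables and a constancy argument. These devices come from the theory of singular geometric equations; see Ohnuma and Sato \cite{OS} and Giga and Giga \cite{GG}. Morfe \cite{M} proved comparison for level set equations whose second-order coefficients jump at rational directions. There, unlike here, viscosity solutions remain unique. Facets caused by discontinuous effective coefficients also appear in \cite{FS}, and admissibility is analogous to comparison with cones \cite{CEG}. The main new step is Lemma \ref{flat}. It shows that a contact between two solutions at a resonant slope spreads over a whole connected plateau, where comparison with planes applies.

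Section 2 contains the correctors and barriers. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Section 4. Section 5 contains the proof of Theorem \ref{T3} and two examples. An estimate near the initial time is given in the appendix.

\section{Correctors and barriers}

We call the differential equation in \eqref{HJ} the \emph{$\e$-equation}, and write $\langle x\rangle=\sqrt{1+|x|^2}$. The reflection $u\mapsto-u$ preserves (A1)--(A3) and replaces $c(p),m(p)$ by $-c(-p),-m(-p)$. Each statement about subsolutions therefore has a counterpart for supersolutions.

In this section and in Lemma \ref{flat}, the period lattice $\Z^{N+1}$ may be replaced by any lattice of full rank, with $m(p)$ the mean of $f(\cdot,\cdot,p)$. This will be used in Section 4.

\subsection{Heuristic explanation}

Since $\nu_\e\gg\e$, the graph of $u^\e$ is almost flat on the scale of one period. Where its slope is close to $p$, it only feels the average of $f$ along planes of that slope. So $w=u^\e-p\cdot x$ should approximately solve the reduced equation
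\begin{equation}\label{reduced}
w_t=\nu_\e\tr\big(A(p)D^2w\big)+g_p(w/\e).
\end{equation}
If $|Dw|\gg\sqrt{\e/\nu_\e}$, diffusion averages $g_p$ again, and the speed is $m(p)$. If $Dw=0$, the speed is $c(p)$. The transition between the two speeds occurs in a range of slopes that shrinks to a point.

\subsection{Construction of a corrector}

For functions of $(y,s)$, write $\nabla_p=D_y+p\,\partial_s$.

\begin{lemma}\label{fourier}
The limit in \eqref{gp} exists, and $g_p$ is Lipschitz and periodic with mean $m(p)$. Moreover, for each $\sigma>0$:
\begin{itemize}
\item[\textup{(a)}] for each $p$ there is a trigonometric polynomial $\chi(y,s)$ with
\[
\big|\tr(A(p)\nabla_p^2\chi)(y,s)+f(y,s,p)-g_p(s-p\cdot y)\big|\le\sigma ;
\]
\item[\textup{(b)}] each bounded set contains only finitely many $p$ with $\|g_p-m(p)\|_\infty>\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a Fourier mode $e^{2\pi i(k\cdot y+ls)}$ resonant if $k+lp=0$. Averaging along planes of slope $p$ annihilates the nonresonant modes. It preserves the resonant ones, which are functions of $s-p\cdot y$. Averaging does not increase the supremum norm, so the limit exists for continuous $f$. The resonant frequencies form a discrete subgroup of a line, and the only one with $l=0$ is zero. Hence $g_p$ is periodic with mean $m(p)$. It is Lipschitz by (A1).

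Approximate $f(\cdot,\cdot,p)$ within $\sigma/2$ by a Fej\'er mean. The operator $\tr(A(p)\nabla_p^2)$ multiplies a mode by $-4\pi^2A(p)(k+lp)\cdot(k+lp)$, so it can be inverted on the nonresonant part. This gives (a). The order of the Fej\'er mean can be chosen uniformly for bounded $p$, and a nonzero frequency is resonant for at most one $p$. This gives (b).
\end{proof}

Since $\min g_q\le c(q)\le\max g_q$, part (b) implies that
\begin{equation}\label{punct}
\min g_q,\ \ \max g_q,\ \ c^\pm(q)\longrightarrow m(p)\qquad\text{as }q\to p,\ q\ne p .
\end{equation}
In particular, $c^\pm$ are the envelopes of $c$.

We also note that $g\mapsto\hat g$ is continuous under uniform convergence, among Lipschitz functions of a given period. If the limit $g$ has a zero, this follows from Fatou's lemma, because $1/|g|$ is then not integrable.

The next lemma justifies \eqref{reduced}.

\begin{lemma}\label{lift}
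Given $p\in\R^N$ and $\sigma,K>0$, there are $\delta>0$ and a trigonometric polynomial $\chi$ such that the following holds for small $\e$. Suppose that a smooth function $w$ satisfies, at some point,
\[
|Dw|\le\delta,\qquad |w_t|+\nu_\e|D^2w|\le K,\qquad w_t\ge\nu_\e\tr(A(p)D^2w)+g_p(w/\e)+\sigma .
\]
Then
\[
\mathcal T_\e w:=p\cdot x+w+\frac{\e^2}{\nu_\e}\,\chi\Big(\frac x\e,\frac{p\cdot x+w}\e\Big)
\]
is a strict classical supersolution of the $\e$-equation at that point.
\end{lemma}

\begin{proof}
Take $\chi$ from Lemma \ref{fourier}(a), with error $\sigma/2$. Put $\theta=\e/\nu_\e$, $q=p+Dw$ and $\Phi=\mathcal T_\e w$. Then
\begin{gather*}
\Phi/\e=(p\cdot x+w)/\e+\theta\chi,\qquad \Phi_t=(1+\theta\chi_s)w_t,\\
D\Phi=q+\theta\nabla_q\chi,\qquad \nu_\e D^2\Phi=(1+\theta\chi_s)\nu_\e D^2w+\nabla_q^2\chi .
\end{gather*}
By continuity of $A$ and $f$, the quantity $\Phi_t-\nu_\e\tr(A(D\Phi)D^2\Phi)-f(x/\e,\Phi/\e,D\Phi)$ differs from
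\[
w_t-\nu_\e\tr(A(p)D^2w)-\tr(A(p)\nabla_p^2\chi)-f\Big(\frac x\e,\frac{p\cdot x+w}\e,p\Big)
\]
by less than $\sigma/4$ when $\delta$ and $\theta$ are small. The last expression is at least $\sigma/2$.
\end{proof}

\begin{remark}\label{classical}
Let $u$ be an upper semicontinuous subsolution of the $\e$-equation in $\Omega\times(t_1,t_2)$, and let $\Phi$ be a classical supersolution with bounded gradient. Suppose that $u-\Phi$ is bounded above, and is nonpositive on the parabolic boundary and for large $|x|$. Then $u\le\Phi$. Indeed, let $\Lambda$ be a Lipschitz constant of $H$ in $s$ on the range of $D\Phi$. For $\eta>0$, the function $e^{-\Lambda t/\e}(u-\Phi)-\eta/(t_2-t)$ cannot have a positive maximum. This argument uses the subsolution property only where $u>\Phi$.
\end{remark}

\subsection{Planar and curved barriers}

We first show that the $\e$-equation satisfies comparison with planes up to an error $O(\e)$.

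\begin{proposition}\label{planes}
Let $a>c(p)$. There is $C$ such that the following holds for small $\e$, for all open sets $\Omega$, all $t_1<t_2$ and all $\ell=p\cdot x+at+k$. Let $u$ be upper semicontinuous, with $u-\ell$ bounded above in $\Omega\times[t_1,t_2)$ and $u\le\ell$ on the parabolic boundary. If $u$ is a subsolution of the $\e$-equation wherever $u>\ell$, then $u\le\ell+C\e$.
\end{proposition}

\begin{proof}
There are $\sigma>0$ and a smooth periodic $g\ge g_p+2\sigma$, without zeros, such that $\hat g\le a$. To obtain $g$, approximate $g_p$ from above if $g_p<0$, and approximate $\max\{g_p,0\}$ from above otherwise. Let $h$ solve $\hat g\,h'=g(h)$. Then $h'>0$, and $h(z)-z$ is periodic. After a shift, $z\le h(z)\le z+C$. For $0<\beta\le\e$, set
\[
w=\e\,h\Big(\frac{k+\e+at+\beta\langle x\rangle}\e\Big).
\]
Then $w_t=ah'\ge g(w/\e)$, while $Dw$ and $D^2w$ are $O(\e)$. By Lemma \ref{lift}, $\mathcal T_\e w$ is a supersolution for small $\e$. It lies between $\ell+\beta\langle x\rangle$ and $\ell+\beta\langle x\rangle+C\e$. Apply Remark \ref{classical} and let $\beta\to0$.
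\end{proof}

The barrier just constructed is too flat to be localized in a fixed ball. A localized barrier must pass through the whole transition range of slopes. We build one from exact solutions of the rescaled equation \eqref{reduced}.

\begin{lemma}\label{curved}
Let $g$ be smooth and periodic, and let $a>\max\{\bar g,\hat g\}$. There are $\beta_0\in(0,1]$ and $C$, depending only on $g,a,N$, with the following property. Let $W_0$ be smooth and radial, with $|DW_0|\le L$ and $|D^2W_0|\le\beta_0$. Then the solution of
\[
W_T=\Delta W+g(W)\quad\text{in }\R^N\times(0,\infty),\qquad W(\cdot,0)=W_0,
\]
satisfies
\[
W\le W_0+aT+C,\qquad |W_T|+|D^2W|\le C,\qquad |DW|\le L+C .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be a period of $g$, let $\Lambda=\|g'\|_\infty$, and put $a_0=\max\{\bar g,\hat g\}$.

\emph{Step 1: affine data.} We claim that the solution $Z$ with datum $h+q\cdot X$ satisfies
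\begin{equation}\label{affine}
Z\le h+q\cdot X+a_0T+C(1+\sqrt T),
\end{equation}
with $C$ independent of $h$ and $q$. By continuity and rotation, we may take $q=|q|e_1\ne0$.

Suppose first that $\max g\ge0$, so that $a_0=\max\{\bar g,0\}$. The function $z=Z-h-q\cdot X$ depends only on $(X_1,T)$ and has period $\omega/|q|$. Since $Z$ is nondecreasing in $X_1$, the oscillation of $z(\cdot,T)$ is at most $\omega$. Let brackets denote the average over a period, put $\mu(T)=[z]$, and let $G'=g$. Multiplying the equation by $z_T$ gives
\[
\frac{\mu(T)^2}T\le\int_0^T[z_T^2]\le\big[G(Z(\cdot,T))-G(Z(\cdot,0))\big]\le\bar g\,\mu(T)+C .
\]
Hence $\mu(T)\le a_0T+\sqrt{CT}$, which proves \eqref{affine}.

Now suppose that $g<0$, so that $a_0=\hat g$. By \cite[Theorem 3]{J} (see also \cite{CDN}), there are $b\in\R$ and $\psi\in C^2(\R)$ with
\[
b\psi'=|q|^2\psi''+g(\psi),\qquad\psi'>0,\qquad\psi(\cdot+\omega)=\psi+\omega .
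\]
Dividing by $\psi'$ and integrating gives $\int_0^\omega|g(\psi)|/\psi'=-b\omega$. Also $\int_0^\omega\psi'/|g(\psi)|=\omega/|\hat g|$. By the Cauchy--Schwarz inequality, $b\le\hat g$. The oscillation of $\psi(z)-z$ is at most $\omega$. Comparison with a translate of $\psi(q\cdot X+bT)$ now proves \eqref{affine}.

\emph{Step 2: the upper bound.} Choose $T_0$ with $a_0T_0+C(1+\sqrt{T_0})+1\le aT_0$. Then choose $\beta_0\le1$ with $2NT_0e^{\Lambda T_0}\beta_0\le1$.

Suppose that $W(\cdot,T_1)\le W_0+k$. Fix $X_0$, and let $Z$ start from the tangent plane of $W_0+k$ at $X_0$. The maximum principle gives
\[
W(X,T_1+T)-Z(X,T)\le\beta_0e^{\Lambda T}\big(|X-X_0|^2+2NT\big).
\]
With \eqref{affine}, this yields $W(X_0,T_1+T_0)\le W_0(X_0)+k+aT_0$. At intermediate times the error is bounded. Iteration proves the first estimate.

\emph{Step 3: derivatives.} The equation is invariant under translations in $(X,T)$ and under adding $\omega$. Moreover, $|W(\cdot,\tau)-W_0|\le C\tau$. Comparison therefore gives
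\begin{equation}\label{incr}
|W(X,T)-W(X',T)|\le L|X-X'|+\omega,\qquad |W(X,T+\tau)-W(X,T)|\le C\quad(0\le\tau\le1).
\end{equation}
The function $Y=W_T$ satisfies $|Y_T-\Delta Y|\le\Lambda|Y|$ and $|Y|\le Ce^{\Lambda T}$. For $T\ge1$ and $0<\tau\le1/2$, interior H\"older estimates give
\[
|Y(X,T)|\le\frac{|W(X,T)-W(X,T-\tau)|}\tau+C\tau^{1/2}\sup_{\R^N\times[0,T]}|Y| .
\]
Fixing $\tau$ small and using \eqref{incr}, we obtain $|Y|\le C$. Thus $|\Delta W|\le C$. Since $W$ is radial, $|\partial_rW|\le Cr$, and hence $|D^2W|\le C$. Together with \eqref{incr}, this gives $|DW|\le L+C$.
\end{proof}

\subsection{The half-relaxed limits}

\begin{proposition}\label{stab}
Let $\e_n\to0$. Let $u_n$ be upper semicontinuous with values in $[-\infty,\infty)$, and let $u=\limsup^*u_n$. Suppose that a smooth $\phi$ touches $u$ from above at $(x_0,t_0)$. Suppose also that $u_n$ is a subsolution of the $\e_n$-equation at all points for which $(x,t,u_n(x,t))$ lies in a fixed neighborhood of $(x_0,t_0,u(x_0,t_0))$. Then, with $p=D\phi(x_0,t_0)$,
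\[
\phi_t\le\nu\tr(A(p)D^2\phi)+c^+(p)\qquad\text{at }(x_0,t_0).
\]
\end{proposition}

\begin{proof}
We may assume that the contact is strict. We write $\e=\e_n$. A translation in $(x,u)$ preserves the $\e$-equation after a correction of size $O(\e)$. So we may also assume that $(x_0,t_0)=(0,0)$ and $u(0,0)=0$.

\emph{Step 1: the inequality holds with $\max g_p$ in place of $c^+(p)$.} Suppose not. Then Lemma \ref{lift} applies to $w_k=\phi-p\cdot x+k$ on a small closed cylinder, for all $k\in\R$ and all large $n$. The maximum of $u_n-\mathcal T_\e w_k$ over the cylinder is continuous in $k$, and equals $\max(u_n-\phi)-k+o(1)$. Along a subsequence it vanishes at some $k_n\to0$, and the maximum points tend to the origin. A strict supersolution then touches $u_n$ from above, which is impossible.

\emph{Step 2: the inequality holds if $\phi=p\cdot x+\psi(t)$.} Suppose that $c^+(p)<a<b<\psi'(0)$. Choose $\sigma>0$ and a smooth periodic $g\ge g_p+\sigma$ with $\max\{\bar g,\hat g\}<a$. Put $B=A(p)^{-1/2}$ and
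\[
w(x,t)=\e\,W\Big(\frac{Bx}{\sqrt{\e\nu_\e}},\frac{t+\tau}\e\Big),\qquad w(x,-\tau)=-b\tau+\beta(\langle Bx\rangle-1),
\]
where $W$ solves the equation of Lemma \ref{curved}. Here $|D^2W_0|\le\beta\nu_\e$ and $L=\beta\sqrt{\nu_\e/\e}$. For small $\beta$, that lemma gives
\[
w\le w(\cdot,-\tau)+a(t+\tau)+C\e,\qquad |w_t|+\nu_\e|D^2w|\le K,\qquad |Dw|\le C\big(\beta+\sqrt{\e/\nu_\e}\big),
\]
with $C,K$ independent of $\beta,\tau,\e$. Also $w_t=\nu_\e\tr(A(p)D^2w)+g(w/\e)$. Fix $\beta$ so small that Lemma \ref{lift} applies for large $n$.

Fix a small $r>0$. On $\partial B_r\times[-\tau,\tau]$ we have $w\ge\beta(\langle Bx\rangle-1)-C\tau$. Thus, for small $\tau$, $w-\psi$ has a positive lower bound, independent of $n$, on the parabolic boundary of $B_r\times(-\tau,\tau)$. By Remark \ref{classical}, $u_n\le\mathcal T_\e w$ in this cylinder for large $n$. In the limit, $0=u(0,0)\le(a-b)\tau$, a contradiction.

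\emph{Step 3: general $\phi$.} Suppose that the inequality fails. For small $\zeta\in\R^N$, set
\[
\mu(\zeta)=\max\{u(x,t)-\phi(x-\zeta,t)-p\cdot\zeta\},
\]
where the maximum is over a small closed cylinder. The maximum points, and the values of $u$ there, tend to zero with $\zeta$. By Step 1 and \eqref{punct}, every such point satisfies $D\phi(x-\zeta,t)=p$ when $\zeta$ is small. Hence $\mu(\zeta')\ge\mu(\zeta)-C|\zeta'-\zeta|^2$ for all small $\zeta,\zeta'$, and so $\mu\equiv0$ near $0$. This means that
\[
u(x,t)\le\phi(x-\zeta,t)+p\cdot\zeta .
\]
Taking $(x,t)=(0,0)$ gives $D^2\phi(0,0)\ge0$. Taking $\zeta=x$ and using Step 2 gives $\phi_t(0,0)\le c^+(p)$. Together these imply the inequality that was supposed to fail.
\end{proof}

\section{Homogenization}

\subsection{Flat contacts}

Let $u_n$ be upper semicontinuous and $v_n$ lower semicontinuous on $\R^N\times[-\rho,\rho]$. We allow $u_n=-\infty$ and $v_n=+\infty$. We say that these sequences have a \emph{flat contact of slope $p$} if
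\[
v_n(0,0)\to0,\qquad u_n(x_n,0)\to0\quad\text{for some }x_n\to0,
\]
and there are $a<b$ and $r,K>0$ such that
\begin{equation}\label{contact}
u_n(x,t)-v_n(y,s)\le p\cdot(x-y)+bt-as+K(t^2+s^2)+o(1),
\end{equation}
uniformly over all $x,y\in\R^N$ with $|x-y|\le r$ and all $|t|,|s|\le\rho$.

\begin{lemma}\label{flat}
Assume that $c(p)\le m(p)$. Let $v_n$ be a supersolution of the effective equation wherever $|v_n-p\cdot y|<\rho$. Assume either that $u_n$ is a subsolution of the $\e_n$-equation wherever $|u_n-p\cdot x|<\rho$, with $\e_n\to0$, or that each $u_n$ is an admissible subsolution of the effective equation. Then $u_n$ and $v_n$ do not have a flat contact of slope $p$.
\end{lemma}

\begin{proof}
Suppose that they do. Write $U=u_n-p\cdot x$ and $V=v_n-p\cdot y$, omitting the index $n$.

\emph{Step 1: the speeds.} Take $(y,s)=(0,0)$ in \eqref{contact}. Then $bt+Kt^2$ touches $\limsup^*U$ from above at the origin. By Proposition \ref{stab}, or by ordinary stability in the admissible case, $b\le c^+(p)$. Taking $(x,t)=(x_n,0)$ gives $a\ge c^-(p)$ in the same way. Thus
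\begin{equation}\label{speeds}
c(p)\le a<b\le m(p).
\end{equation}

Put $a'=(a+b)/2$, $\phi(t)=bt+(K+1)t^2$ and $\psi(s)=as-(K+1)s^2$. Fix $\tau\in(0,\rho)$ such that $\psi'<a'$ and $|\phi|,|\psi|<\rho/2$ on $[-\tau,\tau]$. Since $a'<m(p)$, by \eqref{punct} we can fix $0<\gamma<\min\{\tau^2,\rho\}/4$ so small that, with $\kappa=16\gamma/r^2$,
\begin{equation}\label{tilt}
c^-(p+q)-2\nu\kappa\tr A(p+q)>a'\qquad\text{for }0<|q|\le\kappa r .
\end{equation}
For $|x-y|\le r$, inequality \eqref{contact} becomes
\begin{equation}\label{contact2}
U(x,t)-\phi(t)+t^2+s^2\le V(y,s)-\psi(s)+o(1).
\end{equation}
Define
\[
\Sigma=\Big\{x:\max_{|t|\le\tau}\big(U(x,t)-\phi(t)\big)\ge-\gamma\Big\},\qquad Q(y)=\min_{|s|\le\tau}\big(V(y,s)-\psi(s)\big).
\]
For large $n$ we have $x_n\in\Sigma$. Let $\Omega$ be the connected component of the open set $\Sigma+B_{r/2}$ that contains $x_n$ and $0$. It depends on $n$ and may be unbounded. Since $\partial\Omega$ does not meet $\Sigma$,
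\begin{equation}\label{lateral}
U\le\phi-\gamma\qquad\text{on }\partial\Omega\times[-\tau,\tau].
\end{equation}

\emph{Step 2: $Q$ is constant in $\Omega$.} For $z\in\Omega$, set
\[
\mu(z)=\min\big\{V(y,s)-\psi(s)+\kappa|y-z|^2:\ |y-z|\le r/2,\ |s|\le\tau\big\}.
\]
Each $y$ in this minimum is within distance $r$ of a point of $\Sigma$. So \eqref{contact2} gives $V(y,s)-\psi(s)\ge s^2-2\gamma$ for large $n$.

Suppose that $\mu(z)<\gamma$, and let $(y,s)$ be a minimizer. Then $s^2+\kappa|y-z|^2<3\gamma$. Hence $|s|<\tau$ and $|y-z|<r/2$. Also $|V(y,s)|<\rho$. The supersolution inequality gives
\[
\psi'(s)\ge c^-(p+q)-2\nu\kappa\tr A(p+q),\qquad q=2\kappa(z-y).
\]
By \eqref{tilt}, this forces $y=z$. Therefore $\mu(z)=Q(z)$, and
\begin{equation}\label{const}
\mu(z')\le\mu(z)+\kappa|z'-z|^2\qquad\text{for }z'\in\Omega,\ |z'-z|\le r/2 .
\end{equation}
It follows that $\{\mu<\gamma\}$ is open. On this set \eqref{const} holds in both directions, so $\mu$ is locally constant there.

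Now $\mu(0)\le V(0,0)=o(1)$. For large $n$, the set $\{\mu=\mu(0)\}$ is therefore open. It is also closed in $\Omega$, because by \eqref{const} its limit points lie in $\{\mu<\gamma\}$. Since $\Omega$ is connected,
\[
Q=\mu(0)\le o(1)\qquad\text{throughout }\Omega .
\]
This bound does not depend on the size of $\Omega$.

\emph{Step 3: comparison with a plane.} Take $y=x$ in \eqref{contact2} and use Step 2. We obtain
\[
U\le\phi+o(1)\qquad\text{uniformly on }\Omega\times[-\tau,\tau].
\]
Let $\ell(t)=a't-(b-a)\tau_1/4$. Fix $\tau_1\in(0,\tau]$, independently of $n$, so small that $\ell(-\tau_1)>\phi(-\tau_1)$ and $\ell>\phi-\gamma$ on $[-\tau_1,\tau_1]$. By \eqref{lateral}, for large $n$ we have $U\le\ell$ on the parabolic boundary of $\Omega\times[-\tau_1,\tau_1)$. Inside this set, $U$ is bounded above, and $|U|<\rho$ wherever $U>\ell$.

By \eqref{speeds}, $a'>c(p)$. Proposition \ref{planes}, or admissibility, gives
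\[
U(x_n,0)\le-(b-a)\tau_1/4+o(1).
\]
This contradicts $U(x_n,0)\to0$.
\end{proof}

\subsection{Doubling of variables}

We next show that any failure of comparison produces a flat contact. To \emph{recenter} a function $w$ at $(x_*,t_*)$ means to replace it by $w(x_*+\cdot,t_*+\cdot)-w(x_*,t_*)$. For a solution of the $\e$-equation, we include the translation of size $O(\e)$ in $(x,u)$ that restores the equation.

\begin{lemma}\label{doubling}
Let $v$ be a supersolution of \eqref{eff}. Let $u_n=u^{\e_n}$ with $\e_n\to0$, or let all $u_n$ equal one subsolution of \eqref{eff}. Suppose that
\[
\liminf_{n\to\infty}\big(u_n(x_n',t_n')-v(y_n',s_n')\big)>0
\]
for some points with $x_n'-y_n'\to0$, $t_n'-s_n'\to0$ and $t_n'$ bounded. Then, along a subsequence, suitable recenterings of $u_n$ and $v$ have a flat contact.
\end{lemma}

\begin{proof}
Fix $T>\sup t_n'$. Choose $\sigma,\eta>0$ such that $u_n(x_n',t_n')-v(y_n',s_n')-\eta/(T-t_n')\ge8\sigma$ for large $n$. For $t\in[0,T)$ and $s\ge0$, put
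\begin{gather*}
\Theta(t,s)=\frac{(t-s)^2}{2\lambda}+\frac\eta{T-t},\\
\Psi_n^\zeta(x,t,y,s)=u_n(x,t)-v(y,s)-\frac{|x-y-\zeta|^2}{2\lambda}-\Theta(t,s),\qquad M_n(\zeta)=\sup\Psi_n^\zeta .
\end{gather*}
By Lemma \ref{initial} and the uniform continuity of $u_0$,
\[
u_n(x,t)-v(y,s)\le3\sigma+C_\sigma(|x-y|+t+s).
\]
Fix $\lambda$ small, and then restrict $\zeta$ to a small ball around $0$. For large $n$ we have $7\sigma\le M_n\le C$. On the set $\{\Psi_n^\zeta\ge6\sigma\}$, the difference $x-y$ is bounded and $(t,s)$ stays in a compact subset of $(0,T)\times(0,\infty)$. The functions $M_n+|\zeta|^2/(2\lambda)$ are convex. Along a subsequence, $M_n$ thus converges locally uniformly to a semiconvex function $M$.

\emph{Step 1: $DM$ takes finitely many values.} Let $M$ be differentiable at $\zeta$. Choose points $(x_n,t_n,y_n,s_n)$ at which $\Psi_n^\zeta\to M(\zeta)$. Passing to a subsequence, assume that $(t_n,s_n)\to(t_0,s_0)$ and $(x_n-y_n-\zeta)/\lambda\to q$. Evaluating $\Psi_n^{\zeta'}$ at the same points gives
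\[
M(\zeta')\ge M(\zeta)+q\cdot(\zeta'-\zeta)-\frac{|\zeta'-\zeta|^2}{2\lambda},
\]
so $q=DM(\zeta)$. Put $b=\Theta_t(t_0,s_0)$ and $a=-\Theta_s(t_0,s_0)$. Then $b-a\ge\eta/T^2$.

Let $\tilde u_n$ and $\tilde v_n$ be the recenterings at $(x_n,t_n)$ and $(y_n,s_n)$. Pass to a further subsequence along which the hypographs of $\tilde u_n$ and the epigraphs of $\tilde v_n$ converge in the sense of Kuratowski. The limits $\tilde u$ and $\tilde v$ are the half-relaxed limits. They vanish at the origin and satisfy, near it,
\[
\tilde u(x,t)-\tilde v(y,s)\le q\cdot(x-y)+\frac{|x-y|^2}{2\lambda}+\Theta(t_0+t,s_0+s)-\Theta(t_0,s_0).
\]
By Proposition \ref{stab} and ordinary stability, they are a subsolution and a supersolution of the effective equation wherever they are finite. Ishii's lemma \cite{CIL} provides limiting jets $(b,q,X)$ and $(a,q,Y)$ with $X\le Y$. By the semicontinuity of $c^\pm$,
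\[
\eta/T^2\le b-a\le c^+(q)-c^-(q).
\]
Since $q$ is bounded, Lemma \ref{fourier}(b) leaves only finitely many possibilities.

\emph{Step 2: the contact is flat.} Fix a point $\zeta$ of differentiability, and put $p=DM(\zeta)$. The gradient of a semiconvex function is continuous on the set where it exists. By Step 1, $DM=p$ almost everywhere near $\zeta$, so $M$ is affine there.

Use the points chosen in Step 1. For small $|x-y|$, evaluate $\Psi_n^{\zeta+x-y}$ at $(x_n+x,t_n+t,y_n+y,s_n+s)$. The spatial penalty is the same as at the original points. Hence
\[
\tilde u_n(x,t)-\tilde v_n(y,s)\le M(\zeta+x-y)-M(\zeta)+\Theta(t_0+t,s_0+s)-\Theta(t_0,s_0)+o(1),
\]
uniformly for small $|x-y|$, $|t|$ and $|s|$. Expanding $\Theta$ gives \eqref{contact}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Case \textup{(S)}.} By reflection we may assume that $m\ge0$. Then $c\le m$ everywhere, so Lemma \ref{flat} excludes flat contacts of every slope. By Lemma \ref{doubling}, each supersolution $v$ of \eqref{eff} satisfies
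\begin{equation}\label{onesided}
{\limsup}^*u^\e\le v,\qquad\limsup_{\e\to0}\ \sup_{\R^N\times[0,T]}(u^\e-v)\le0\quad\text{for all }T .
\end{equation}
For the same reason, $v$ lies above every admissible subsolution of \eqref{eff}. In particular, there is at most one admissible solution.

By Proposition \ref{stab} and Lemma \ref{initial}, $u=\liminf_*u^\e$ is a supersolution and $\limsup^*u^\e$ is a subsolution. Taking $v=u$ in \eqref{onesided} shows that they coincide. Thus $u^\e\to u$ locally uniformly, and $u$ is a solution. By \eqref{onesided}, it is the smallest supersolution.

It remains to check admissibility. Let $\Omega$ and $\ell$ be as in Definition \ref{def}. By \eqref{onesided}, $u^\e-\ell$ is bounded above, and $u^\e\le\ell+o(1)$ uniformly on the parabolic boundary. Proposition \ref{planes} then gives $u\le\ell$ inside.

Finally, every supersolution $v$ is admissible, because $c=c^-$. Indeed, let $\ell=p\cdot x+at+k$ with $a<c(p)$, and suppose that comparison from below fails. For small $\beta$, the function $v-\ell+\beta\langle x\rangle+\beta/(t_2-t)$ has a negative interior minimum. This gives $a\ge c^-(p+O(\beta))-O(\beta)$, which contradicts the lower semicontinuity of $c^-$.

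\medskip
\emph{Case \textup{(P)}.} Let $\mathcal L$ be the period lattice of $u_0-p_0\cdot x$. Let $u_n$ be either a sequence $u^{\e_n}$ with $\e_n\to0$, or a fixed admissible subsolution of \eqref{eff}. Let $v_n$ be either another such sequence of solutions, or a fixed admissible supersolution. Define
\[
\overline u={\limsup}^*\sup_{e\in\mathcal L}\big(u_n(\cdot+e,\cdot)-p_0\cdot e\big),\qquad
\underline v={\liminf}_*\inf_{e\in\mathcal L}\big(v_n(\cdot+e,\cdot)-p_0\cdot e\big).
\]
Each value of $\overline u$ is attained by the upper limit of some subsequence of translates, and that limit lies below $\overline u$. By Proposition \ref{stab} and Lemma \ref{initial}, $\overline u$ is a subsolution of \eqref{eff}. Likewise $\underline v$ is a supersolution. Both are $\mathcal L$-periodic after subtracting $p_0\cdot x$.

We claim that $\overline u\le\underline v$. Otherwise, apply Lemma \ref{doubling} to this pair. By periodicity, the supremum in its proof is attained. So there are fixed points $(x_0,t_0)$ and $(y_0,s_0)$ at which the recenterings of $\overline u$ and $\underline v$ satisfy \eqref{contact} without error term, for some slope $p$.

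Suppose that $c(p)\le m(p)$. Along a subsequence, choose $e_n\in\mathcal L$ and $(x_n,t_n)\to(x_0,t_0)$ such that
\[
u_n(x_n+e_n,t_n)-p_0\cdot e_n\to\overline u(x_0,t_0).
\]
Recenter $u_n$ at $(x_n+e_n,t_n)$, and $\underline v$ at $(y_0,s_0)$. These functions satisfy \eqref{contact}, uniformly in space. Indeed, suppose that it failed by a fixed amount along a sequence of points. Subtracting a common lattice vector from $x$ and $y$ makes these points bounded. A limit point would then violate the inequality for $\overline u$ and $\underline v$. We have thus obtained a flat contact, contrary to Lemma \ref{flat}.

If $c(p)\ge m(p)$, use the reflected argument with $\overline u$ and $v_n$. This proves the claim.

Applied to admissible solutions, the claim gives uniqueness. Applied to two arbitrary sequences of solutions of \eqref{HJ}, it shows that $u^\e$ converges uniformly on strips to a solution $u$ of \eqref{eff}. Proposition \ref{planes} and its reflection show that $u$ is admissible. \qed

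\section{Forced mean curvature flow}

We use the standard theory of level set equations from \cite{G}. Replacing $(U,F)$ by $(-U,-F)$, we may assume that $\int F\ge0$. Then $\mathbf c\le\int F$. The proof of Lemma \ref{fourier} shows that, for each $\sigma>0$, only finitely many directions satisfy $\mathbf c(n)\le\int F-\sigma$. The upper and lower envelopes of $\mathbf c$ are therefore $\int F$ and $\mathbf c$.

\subsection{Reduction to graphs}

Fix a unit vector $e$ and write $z=x+\xi e$ with $x\perp e$. For graphs $\xi=u(x,t)$, equation \eqref{MCF} is the $\e$-equation with
\[
A(p)=I-\frac{p\otimes p}{1+|p|^2},\qquad f(y,s,p)=F(y+se)\sqrt{1+|p|^2},
\]
and with a rotated period lattice. If $n=(e-p)/\sqrt{1+|p|^2}$, then
\[
c(p)=\sqrt{1+|p|^2}\,\mathbf c(n)\le\sqrt{1+|p|^2}\int F=m(p).
\]
So the associated effective equation is the graph form of \eqref{effMCF}.

For a subsolution $U$ and a level $k$, define
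\begin{equation}\label{graph}
u(x,t)=\sup\{\xi\in[-\rho,\rho]:U(x+\xi e,t)\ge k\},\qquad\sup\emptyset=-\infty .
\end{equation}
This function is upper semicontinuous, and it is a subsolution of the graph equation wherever $|u|<\rho$. Indeed, the indicator function of $\{U\ge k\}$ is a subsolution, by relabeling and stability. If $\phi$ touches $u$ from above, then $1+\phi-\xi$ touches this indicator from above. For a supersolution $V$ we use the infimum of $\xi$ over $\{V\le k\}$. These facts hold for both \eqref{MCF} and \eqref{effMCF}.

\begin{lemma}\label{stabMCF}
Let $U_n$ be uniformly bounded subsolutions of the equation in \eqref{MCF}, with $\e_n\to0$. Then $U=\limsup^*U_n$ is a subsolution of the equation in \eqref{effMCF}. The analogous statement holds for supersolutions.
\end{lemma}

\begin{proof}
Let $\Phi$ touch $U$ from above at the origin, with value $0$. If $D\Phi=0$ there, the forcing term disappears in the limit, and ordinary stability applies.

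Otherwise take $e=-D\Phi/|D\Phi|$. Near the origin, $\{\Phi\ge0\}=\{\xi\le\phi(x,t)\}$ for a smooth $\phi$. Along a subsequence, choose points tending to the origin at which $U_n$ takes values $k_n\to0$. Define $u_n$ by \eqref{graph} with level $k_n$ and a small $\rho$. Then $\phi$ touches $\limsup^*u_n$ from above at the origin. Proposition \ref{stab} gives the required inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Lemmas \ref{stabMCF} and \ref{initial}, the half-relaxed limits of $U^\e$ are a subsolution and a supersolution of \eqref{effMCF}. It suffices to show that $\limsup^*U^\e\le V$ for every bounded supersolution $V$. Suppose that this fails along $U_n=U^{\e_n}$. Repeat the setup of Lemma \ref{doubling} with
\[
\Psi_n^\zeta=U_n(z,t)-V(z',s)-\frac{|z-z'-\zeta|^4}{4\lambda}-\Theta(t,s),\qquad\zeta\in\R^{N+1}.
\]
For small $\zeta$, the suprema can be restricted to bounded $z-z'$. They are therefore uniformly semiconvex, and converge along a subsequence to a function $M$.

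Let $M$ be differentiable at $\zeta$. Choose almost maximizing points, with $z_n-z_n'-\zeta\to w$. Let $\tilde U_n$ and $\tilde V_n$ be the recenterings, and define $a<b$ as before. Then $q:=DM(\zeta)=|w|^2w/\lambda$.

If $w=0$, the limits of $\tilde U_n$ and $\tilde V_n$ are touched by functions with zero spatial gradient and Hessian. This gives $b\le0\le a$, which is false. So $q\ne0$, and Ishii's lemma gives
\[
\eta/T^2\le b-a\le|q|\Big(\int F-\mathbf c(q/|q|)\Big).
\]
Thus the direction of $DM$ belongs to a finite set.

Fix such a point $\zeta$, and put $e=-q/|q|$. By semiconvexity, $DM$ is parallel to $e$ almost everywhere near $\zeta$. Hence $M(\zeta+x)=M(\zeta)$ for small $x\perp e$. As in Step 2 of Lemma \ref{doubling}, we obtain
\begin{align*}
\tilde U_n(x+\xi e,t)-\tilde V_n(y+\xi'e,s)\le{}&-|q|(\xi-\xi')+bt-as\\
&+K\big((\xi-\xi')^2+t^2+s^2\big)+o(1).
\end{align*}
This holds uniformly for $x,y\perp e$ with $|x-y|\le r$, and for $|\xi|,|\xi'|,|t|,|s|\le\rho$. Decrease $\rho$ so that $4K\rho\le|q|$.

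Let $u_n$ and $v_n$ be the graphs associated with $\{\tilde U_n\ge0\}$ and $\{\tilde V_n\le0\}$, as in \eqref{graph}. When $d=u_n(x,t)-v_n(y,s)$ is finite, it satisfies $K|d|\le|q|/2$ and
\[
|q|d-Kd^2\le E:=bt-as+K(t^2+s^2)+o(1).
\]
Either $d\le E/|q|$, or $|d|\le2|E|/|q|$. In both cases,
\[
d\le\frac E{|q|}+\frac{4KE^2}{|q|^3}.
\]
This is \eqref{contact} with slope $0$ and speeds $a/|q|<b/|q|$. By the recentering, $v_n(0,0)\le0$, and $u_n(x_n,0)\ge-o(1)$ for some $x_n\to0$. The last inequality then forces both values to tend to $0$. So $u_n$ and $v_n$ have a flat contact, contrary to Lemma \ref{flat}. \qed

\section{Examples}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Here $c(0)=\hat g$, and $c(p)=\bar g$ for $p\ne0$. Put $\kappa=\bar g-\hat g\ge0$ and
\[
w(x,t)=\sup_\Gamma\min\big\{\min_\Gamma u_0,\ u_0(\Gamma(1))-\kappa t\big\}.
\]
By Theorem \ref{T1}, it suffices to show that $w$ is an admissible solution for the speed that equals $-\kappa$ at $p=0$ and $0$ elsewhere.

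Translating paths shows that $w$ is uniformly continuous in $x$. Also $w(\cdot,0)=u_0$ and $-\kappa\le w_t\le0$. In particular, $w$ is a subsolution.

Let $\phi$ touch $w$ from below at $(x_0,t_0)$. Then $\phi_t\ge-\kappa$. If $w(x_0,t_0)=u_0(x_0)$, then $w(x_0,\cdot)$ is constant on $[0,t_0]$, so $\phi_t\ge0$. Otherwise there is a ball $B$ around $x_0$ with $\inf_Bu_0>\sup_Bw(\cdot,t_0)$. Adding a segment in $B$ at the start of a path shows that $w(\cdot,t_0)$ is constant in $B$, so $D\phi=0$. Thus $w$ is a supersolution. As shown in Section 3.3, it is then an admissible supersolution.

It remains to compare $w$ with planes from above. For $p\ne0$ this follows from $w_t\le0$. Let $\ell(t)=at+k$ with $a>-\kappa$, and let $w\le\ell$ on the parabolic boundary of $\Omega\times[t_1,t_2)$. Consider a path starting at $x\in\Omega$. If it meets $\partial\Omega$ at a point $z$, its value is at most $w(z,t)\le\ell(t)$. Otherwise its endpoint $z$ lies in $\Omega$, and its value is at most
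\[
u_0(z)-\kappa t\le w(z,t_1)-\kappa(t-t_1)\le\ell(t).
\]
Hence $w(x,t)\le\ell(t)$.

(b) Each function $p\cdot x+u_0^\sharp(p)+tc(p)$ with $u_0^\sharp(p)<\infty$ is a supersolution of \eqref{eff}, so it lies above $u$. Since $c$ is lower semicontinuous and nonnegative, there are continuous functions $c_j\uparrow c$. The function $u$ is a supersolution of $u_t=c_j(Du)$. Comparison and Hopf's formula \cite{BE} give
\[
u(x,t)\ge\min_p\{p\cdot x+u_0^\sharp(p)+tc_j(p)\}.
\]
These are minima of increasing lower semicontinuous functions over a fixed compact set. Letting $j\to\infty$ proves the formula.

Fix $t>0$ and put $J=u_0^\sharp+tc$. Wherever $Du(x,t)$ exists, it minimizes $q\mapsto q\cdot x+J(q)$. Choose $r>0$ such that $J$ is bounded on $B_{2r}(p)$. If $q\in B_r(p)$ is a minimizer for some $x\ne0$, comparison with $q-rx/|x|$ gives $|x|\le C$. Comparison with $p$ then gives $J(q)\le J(p)+C|q-p|$, and this also holds if $x=0$. On the other hand, by \eqref{punct},
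\[
J(q)\to J(p)+t\big(m(p)-c(p)\big)>J(p)\qquad\text{as }q\to p,\ q\ne p .
\]
So no $q\ne p$ close to $p$ is a minimizer.
\end{proof}

\begin{example}[The semilinear heat equation]
Let $g>0$ be nonconstant in \eqref{heat}. For $0<\alpha<1$, Theorem \ref{T3}(a) describes the limit as follows. The set $\{u(\cdot,t)-\bar gt>h\}$ is the union of those connected components of $\{u_0>h\}$ on which $u_0$ somewhere exceeds $h+(\bar g-\hat g)t$. The evolution is therefore nonlocal, although the effective equation is of first order. In image processing, this operation is known as grayscale reconstruction \cite{V}.

For $\alpha=0$, the limit is the smallest viscosity solution of
\[
u_t=\Delta u+\bar g-(\bar g-\hat g)\mathbf 1_{\{Du=0\}} .
\]
If $u_0$ is bounded, then $u\le\sup u_0+\hat gt$. So for no bounded datum is the limit the solution of the averaged heat equation.
\end{example}

\begin{example}[Resonance at every rational slope]
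Let $H=-f(y,s)$, where $f$ is smooth and positive and has no vanishing Fourier coefficient. For each $p\in\mathbb Q^N$, the function $g_p$ is positive and nonconstant, so $c(p)<m(p)$. Hence $\overline H$ is constant outside $\mathbb Q^N$ and is discontinuous at every point of $\mathbb Q^N$.

Take $A=I$, $\nu_\e=\e^\alpha$ with $0<\alpha<1$, and $u_0=-\langle x\rangle$. The gradient of $u_0$ fills the open unit ball. By Theorem \ref{T3}(b), the values of $Du(\cdot,t)$ form a nowhere dense set for every $t>0$.
\end{example}

\appendix
\section{Uniform bound near the initial time}

\begin{lemma}\label{initial}
For each $\sigma>0$ there is $C_\sigma$ such that, for small $\e$, every subsolution of \eqref{HJ} or \eqref{eff} with $u-u_0$ bounded above on strips satisfies
\[
u(x,t)\le u_0(x)+\sigma+C_\sigma t .
\]
The symmetric bound holds for supersolutions. The same bounds hold for \eqref{MCF} and \eqref{effMCF}.
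\end{lemma}

\begin{proof}
Choose a smooth $\varphi$, with bounded first and second derivatives, such that $u_0\le\varphi\le u_0+\sigma$. Evaluate all spatial terms of the equation on the derivatives of $\varphi+\beta\langle x\rangle$. They are bounded by a constant $C_\sigma$ that does not depend on $\beta\in(0,1)$, on small $\e$, or on the value of the unknown. Hence
\[
u-\varphi-C_\sigma t-\beta\langle x\rangle-\frac\beta{T-t}
\]
attains its maximum over $\R^N\times[0,T)$ at $t=0$, where it is negative. Let $\beta\to0$.
\end{proof}

\end{document}
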